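\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A'}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Stabilization by hyperplane arrangements]{Stabilization of monomial maps by hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jonsson and Wulcan proved that a monomial selfmap of a toric variety with
distinct positive eigenvalues becomes 1-stable on a projective simplicial
refinement of the fan. We give a short proof. The invariant cones that are
needed are cells of an explicit hyperplane arrangement that does not depend
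on the fan, and an iterate of the map moves all of them into position at once.
\end{abstract}

\maketitle

\section*{Introduction}

A dominant rational selfmap $f$ of a variety $X$ is \emph{1-stable} if its
action on divisor classes satisfies $(f^n)^*=(f^*)^n$ for all $n\ge1$,
see~\cite{Sibony}. The degree growth of such a map is governed by a single
linear operator, so one would like to achieve stability by modifying $X$.
Diller and Favre~\cite{DF} did this for birational surface maps.
Favre~\cite{Favre} treated monomial maps in dimension two, where he also
found obstructions.

Monomial maps in any dimension were studied by Jonsson and Wulcan~\cite{JW}
and by Lin~\cite{Lin}. Here $X=X(\Delta)$ is the toric variety of a fan
$\Delta$ in a lattice $N\cong\Z^m$, and $f$ is induced by an endomorphism
$\phi$ of $N$. The purpose of this note is to give a simple proof of the
main result of~\cite{JW}.

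\begin{thmA}[Jonsson--Wulcan]
Suppose that $\phi$ has real eigenvalues $\mu_1>\dots>\mu_m>0$. Then every
fan $\Delta$ in $N$ has a complete simplicial refinement $\Delta'$, with
$X(\Delta')$ projective, such that $f$ is 1-stable on $X(\Delta')$.
\end{thmA}

The fan $\Delta$ need be neither complete nor simplicial. A few more lines
give the companion result from the same paper.

\begin{thmAp}[Jonsson--Wulcan]
Suppose that $\phi$ has real eigenvalues with $|\mu_1|>\dots>|\mu_m|>0$. Then
every fan $\Delta$ in $N$ has a complete refinement $\Delta'$, with
$X(\Delta')$ smooth and projective, such that $f^n$ is 1-stable on
$X(\Delta')$ for all sufficiently large $n$.
\end{thmAp}

The difficulty in these theorems is that $\Delta'$ must refine $\Delta$.
Without that requirement, short constructions of stable models are known,
see~\cite[\S5]{JW}, \cite{Lin} and~\cite{LW}. With it, the only proof of
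Theorem~A that we know of is the original one~\cite[\S4]{JW}. There the
invariant rational subspaces are organized into a tree, and the fan is
prepared so as to contain an ``adapted system of cones'' indexed by this
tree. Real invariant cones are built from a hierarchy of small parameters.
They are then perturbed and inserted into the fan one at a time, the
parameters being chosen along the way. Lin's extension of Theorem~A'
in~\cite{Lin3} also rests on adapted systems.

\medskip
We aim for the same configuration as~\cite{Favre} and~\cite{JW}: finitely many
invariant simplicial cones in the fan that together absorb the orbit of every
lattice point. We reach it through two observations.

First, suitable cones can be written down without looking at $\Delta$. In a
good rational basis, $\phi$ is block diagonal with positive blocks. The cones
say that the coordinates within a block have a common sign, and that each
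coordinate of a nonzero block dominates all the later blocks. They are cells
of a hyperplane arrangement, and their invariance amounts to a comparison of
row sums with column sums.

Second, the map itself adapts these cones to $\Delta$. After applying a high
power of $\phi$, none of them is cut by the hyperplanes that define $\Delta$.
Superimposing the two arrangements therefore gives a projective refinement of
$\Delta$ containing all the cones. Thus the tree, the adapted systems, the
parameters and the inductive insertion of cones all become unnecessary.
Besides textbook toric geometry we use only Perron's theorem on positive
matrices.

Several ingredients are borrowed. The stability criterion comes
from~\cite{JW,Lin}. The indexing of cones by signs and the final step of
adding finitely many rays follow~\cite{JW}, whose Lemma~4.5 is the counterpart
of Lemma~\ref{L:dyn} below. Conjugating to a positive real matrix and then
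perturbing to a rational basis is a device of Lin and Wulcan~\cite{LW}; the
particular matrices we use go back to Perfect and Mirsky~\cite{PM} and
Soules~\cite{Soules}. Obtaining projectivity from an arrangement is the usual
proof of the toric Chow lemma~\cite[Prop.~2.17]{Oda}, and was applied
in~\cite{Lin3} to monomial maps with a scalar iterate.

Sections~\ref{S:toric} and~\ref{S:mon} collect standard material on fans and
on monomial maps. The theorems are proved in Section~\ref{S:proof}, and
Section~\ref{S:ex} contains two examples.

\section{Toric varieties}\label{S:toric}

Our reference for this section is~\cite{CLS}.

\subsection{Fans}
Let $M$ be the lattice dual to $N$. Elements of $M_\Q$ are viewed as linear
forms on $N_\R$. Fans are finite and consist of strongly convex rational
polyhedral cones, and $\Delta(1)$ is the set of rays of $\Delta$. As
in~\cite{JW}, we say that $\Delta'$ \emph{refines} $\Delta$ when every cone of
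$\Delta$ is a union of cones of $\Delta'$; the support is allowed to grow.

We call $\Delta$ \emph{projective} if $X(\Delta)$ is. This holds exactly when
$\Delta$ is complete and its maximal cones are the domains of linearity of a
convex, rational, piecewise linear function.

\subsection{Hyperplane arrangements}\label{S:arr}
Let $H\subset M_\Q$ be a finite spanning set. A subset of $N_\R$ is
\emph{cut out by $H$} if it is defined by conditions $\xi\ge0$, $\xi\le0$ or
$\xi=0$ on some of the forms $\xi\in H$. The sets obtained by imposing such a
condition on every $\xi\in H$ make up a complete fan $\Sigma(H)$. It is
projective, as the convex function $\sum_{\xi\in H}|\xi|$ shows.

A form \emph{changes sign} on a set if it takes both a positive and a negative
value there. By definition of $\Sigma(H)$:
\begin{itemize}
\item[($*$)] a set cut out by $H$ is a union of cones of $\Sigma(H)$, and it
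is itself a cone of $\Sigma(H)$ if and only if no form in $H$ changes sign on it.
\end{itemize}
For any fan $\Delta$ there is a finite spanning set $G\subset M_\Q$ that cuts
out all its cones. Then $\Sigma(H)$ refines $\Delta$ whenever $H\supseteq G$.

\subsection{Incorporation of rays}\label{S:star}
Let $\Sigma$ be a complete fan and $\rho$ a rational ray. The \emph{star
subdivision} of $\Sigma$ along $\rho$ consists of the cones $\sigma\in\Sigma$
not containing $\rho$, together with $\sigma+\rho$ whenever such a $\sigma$ is
a face of a cone of $\Sigma$ containing $\rho$. It is a refinement of $\Sigma$
with set of rays $\Sigma(1)\cup\{\rho\}$, and it is projective if $\Sigma$ is.
Finitely many suitable star subdivisions make $X(\Sigma)$ smooth. For these
facts see~\cite[\S11.1]{CLS}. The following consequence is also standard.

\begin{lma}\label{L:star}
Let $\Sigma$ be a projective fan and $R\supseteq\Sigma(1)$ a finite set of
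rational rays. Then $\Sigma$ has a projective simplicial refinement $\Sigma'$
with $\Sigma'(1)=R$, such that every simplicial cone of $\Sigma$ containing no
ray of $R\setminus\Sigma(1)$ belongs to $\Sigma'$.
\end{lma}

\begin{proof}
Subdivide along each ray of $\Sigma(1)$ in turn, and then along the remaining
rays of $R$. After the subdivision along $\rho$, in every cone containing
$\rho$ this ray lies outside the span of the other edges. This property
persists under refinements that add no rays. So the fan is simplicial once
$\Sigma(1)$ is exhausted, and further star subdivisions keep it simplicial.
Finally, a simplicial cone survives the subdivision along one of its edges or
along a ray that it does not contain.
\end{proof}

\section{Monomial maps}\label{S:mon}

Let $\phi:N\to N$ be $\Z$-linear with $\det\phi\ne0$. It induces a surjective
endomorphism $f$ of the torus, and hence a dominant rational selfmap of every
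$X(\Delta)$. In this section $\Delta$ is complete and simplicial.

\subsection{Pullback of divisors}
A \emph{support function} is a function $h:N_\R\to\R$ that is linear on each
cone of $\Delta$ and rational on $N$. It corresponds to the torus invariant
$\Q$-divisor $\sum_\rho h(v_\rho)D_\rho$, where $v_\rho$ and $D_\rho$ are the
primitive vector and the prime divisor of $\rho\in\Delta(1)$. These divisors
represent all classes in $\pic(X(\Delta))\otimes\Q$. The pullback $f^*h$ is the
unique support function with
\begin{equation}\label{e:pull}
  (f^*h)(v_\rho)=h(\phi v_\rho)\qquad\text{for all $\rho\in\Delta(1)$},
\end{equation}
see~\cite{Lin}. This expresses the fact that the character $\xi\in M$ pulls
back to the character $\xi\circ\phi$, whose order along $D_\rho$ is
$\xi(\phi v_\rho)$.

\subsection{A criterion for stability}

\begin{lma}\label{L:crit}
Suppose that for each $\rho\in\Delta(1)$ there is a cone $\sigma\in\Delta$
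containing $\phi(\rho)$ such that every $\phi^k(\sigma)$, $k\ge1$, lies in a
cone of $\Delta$. Then $f$ is 1-stable on $X(\Delta)$.
\end{lma}

\begin{proof}
Let $h$ be a support function, let $k\ge1$, and let $\rho$, $\sigma$ be as in
the statement. The functions $h\circ\phi^k$ and $(f^k)^*h$ are linear on
$\sigma$ and agree on its edges, so they agree at $\phi v_\rho$.
By~\eqref{e:pull} this says that $(f^{k+1})^*h$ and $f^*(f^k)^*h$ agree at
$v_\rho$. Hence $(f^{k+1})^*=f^*(f^k)^*$, and induction on $k$ finishes the proof.
\end{proof}

The condition on the images $\phi^k(\sigma)$ is automatic if $\sigma$ is a
ray, or if $\sigma$ is \emph{invariant}, meaning that
$\phi(\sigma)\subseteq\sigma$.

\section{Stabilization: proof of Theorems A and A'}\label{S:proof}

Until Section~\ref{S:Ap} the eigenvalues of $\phi$ are positive and distinct.

\subsection{Positive blocks}
Let $\chi_1,\dots,\chi_s$ be the irreducible factors over $\Q$ of the
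characteristic polynomial of $\phi$. Let $\nu_i$ be the largest root of
$\chi_i$, and number the factors so that $\nu_1>\dots>\nu_s$. Then
$N_\Q=V_1\oplus\dots\oplus V_s$, where $V_i=\ker\chi_i(\phi)$, and
$\phi|_{V_i}$ has characteristic polynomial $\chi_i$.

\begin{lma}\label{L:basis}
The spaces $V_i$ have bases in which the matrices $A_i$ of $\phi|_{V_i}$ have
positive entries and, for $i<j$, every row sum of $A_i$ exceeds every column
sum of $A_j$.
\end{lma}

\begin{proof}
These are open conditions on the bases, so it is enough to find such bases of
the real spaces $V_i\otimes\R$. Fix $i$, let $\lambda_1>\dots>\lambda_d$ be the
roots of $\chi_i$, and put $\lambda_{d+1}=0$. Let $P_k:\R^d\to\R^d$ keep the
first $k-1$ coordinates and replace the remaining ones by their common mean.
The $P_k$ are orthogonal projections onto nested subspaces of dimensions
$k=1,\dots,d$. Therefore
\[
  B=\sum_{k=1}^d(\lambda_k-\lambda_{k+1})P_k
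\]
has the distinct eigenvalues $\lambda_1,\dots,\lambda_d$, and so it is the
matrix of $\phi$ in some basis of $V_i\otimes\R$. Each $P_k$ is doubly
stochastic, and $P_1$ has positive entries. Thus $B$ has positive entries, and
all its row and column sums equal $\lambda_1=\nu_i$. Since
$\nu_1>\dots>\nu_s$, we are done.
\end{proof}

Fix such bases. We write $x\in N_\R$ as $(x_1,\dots,x_s)$, where $x_i$ is a
column vector with entries $x_{ia}$. We write $\xi\in M_\Q$ as
$\xi(x)=\sum_i\xi_ix_i$, where the $\xi_i$ are rational row vectors. By Perron's
theorem~\cite[\S8.2]{HJ}, the matrix $A_i$ has a column eigenvector $u_i$ and a
row eigenvector $w_i$ for $\nu_i$, both with positive entries, such that
\begin{equation}\label{e:perron}
  \nu_i^{-n}A_i^n\to u_iw_i\qquad\text{as $n\to\infty$}.
\end{equation}
For \emph{rational} vectors $x_i$ and $\xi_i$ we have
\begin{equation}\label{e:irr}
  w_ix_i=0\ \Longrightarrow\ x_i=0
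  \qquad\text{and}\qquad
  \xi_iu_i=0\ \Longrightarrow\ \xi_i=0.
\end{equation}
Indeed, the rational solutions of either equation form a proper
$A_i$-invariant subspace over $\Q$, which is zero because $\chi_i$ is irreducible.

\subsection{Invariant cones}
Put $\ell_j(x)=\sum_a x_{ja}$. For $\eta\in\{0,1,-1\}^s$, let $\tau(\eta)$ be
the set of $x\in N_\R$ such that, for all $i$ and $a$,
\begin{equation}\label{e:tau}
\begin{cases}
  x_{ia}=0 & \text{if $\eta_i=0$},\\
  \eta_ix_{ia}\ge0\ \text{ and }\ \eta_ix_{ia}\ge\eta_j\ell_j(x)\text{ for all $j>i$}
  & \text{if $\eta_i\ne0$}.
\end{cases}
\end{equation}
Note that $\eta_j\ell_j(x)=\sum_a|x_{ja}|$ on $\tau(\eta)$, for every $j$. Let
$H\subset M_\Q$ consist of all the forms $x_{ia}$ and all the forms
$x_{ia}\pm\ell_j$ with $i<j$.

\begin{lma}\label{L:cones}
Each $\tau(\eta)$ belongs to $\Sigma(H)$ and is simplicial and invariant.
\end{lma}

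\begin{proof}
The set $\tau(\eta)$ is cut out by $H$, and neither $x_{ia}$ nor $\ell_j$
changes sign on it. Nor does $x_{ia}\pm\ell_j$ for $i<j$: on $\tau(\eta)$ we
have $\eta_ix_{ia}\ge|\ell_j|$ if $\eta_i\ne0$, and $x_{ia}=0$ otherwise.
So $\tau(\eta)\in\Sigma(H)$ by~($*$).

Let $W$ be the subspace defined by the first line of~\eqref{e:tau}. If
$\eta_i\ne0$, put $y_{ia}=\eta_ix_{ia}-\eta_{i'}\ell_{i'}$, where $i'$ is the
next index after $i$ with $\eta_{i'}\ne0$; if there is none, read
$\eta_{i'}\ell_{i'}$ as $0$. This substitution is triangular, so the $y_{ia}$
are coordinates on $W$. The inequalities $y_{ia}\ge0$ occur in~\eqref{e:tau}.
They imply the others, since by descending induction on $i$ they give
$\eta_i\ell_i\ge\eta_ix_{ia}\ge\eta_{i'}\ell_{i'}\ge0$. Thus $\tau(\eta)$ is an
orthant in $W$, and hence simplicial.

Finally let $x\in\tau(\eta)$. Then $\phi x\in W$, and all
$\eta_i(\phi x)_{ia}\ge0$ since the $A_i$ are positive. Suppose $\eta_i\ne0$ and
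$j>i$. If $r$ is the smallest row sum of $A_i$ and $c$ is the largest column
sum of $A_j$, then
\[
  \eta_i(\phi x)_{ia}\ \ge\ r\,\eta_j\ell_j(x)\ \ge\ c\,\eta_j\ell_j(x)\ \ge\ \eta_j\ell_j(\phi x).
\]
Hence $\phi x\in\tau(\eta)$.
\end{proof}

\begin{lma}\label{L:dyn}\leavevmode
\begin{itemize}
\item[(i)] For each $v\in N$ there is an $\eta$ such that
$\phi^nv\in\tau(\eta)$ for all large $n$.
\item[(ii)] For each $\xi\in M_\Q$ and each $\eta$, the form $\xi$ does not
change sign on $\phi^n(\tau(\eta))$ when $n$ is large.
\end{itemize}
\end{lma}

\begin{proof}
(i) Let $\eta_i\in\{0,1,-1\}$ be the sign of $w_iv_i$. If $\eta_i=0$, then
$v_i=0$ by~\eqref{e:irr}. If $\eta_i\ne0$, then~\eqref{e:perron} shows that
$\nu_i^{-n}\eta_i(\phi^nv)_{ia}$ has a positive limit for every $a$, whereas
$\nu_i^{-n}\ell_j(\phi^nv)\to0$ for $j>i$. So $\phi^nv$ satisfies~\eqref{e:tau}
for large $n$.

(ii) Let $i$ be the first index with $\eta_i\ne0$ and $\xi_i\ne0$. (If there is
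none, then $\xi$ vanishes on every $\phi^n(\tau(\eta))$.) For $x\in\tau(\eta)$
we have
\[
  \xi(\phi^nx)=\sum_{j\ge i}\xi_jA_j^nx_j.
\]
If $x_i=0$, then~\eqref{e:tau} forces $x_j=0$ for all $j>i$, and the sum is
zero. If $x_i\ne0$, then $\eta_iw_ix_i>0$ and
\[
  \nu_i^{-n}\xi(\phi^nx)\to(\xi_iu_i)(w_ix_i).
\]
This limit is nonzero by~\eqref{e:irr}, and its sign is that of
$\eta_i\xi_iu_i$, which does not depend on $x$. Applying this to the finitely
many generators of $\tau(\eta)$ proves~(ii).
\end{proof}

\subsection{Proof of Theorem A}\label{S:A}
Let $G\subset M_\Q$ be a finite spanning set that cuts out the cones of
$\Delta$. By Lemma~\ref{L:dyn}~(ii) we can fix $p\ge0$ such that no form in $G$
changes sign on any cone in
\[
  \cT=\bigl\{\phi^p(\tau(\eta))\ :\ \eta\in\{0,1,-1\}^s\bigr\}.
\]
By Lemma~\ref{L:cones}, these cones are simplicial and invariant, and they
belong to $\Sigma(H')$, where $H'=\{\xi\circ\phi^{-p}:\xi\in H\}\subset M_\Q$.
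By~($*$), the projective fan
\[
  \Sigma=\Sigma(G\cup H')
\]
refines $\Delta$ and contains $\cT$.

Let $R$ consist of $\Sigma(1)$ together with those rays $\phi^k(\rho)$, for
$\rho\in\Sigma(1)$ and $k\ge1$, that lie in no cone of $\cT$. This set is
finite by Lemma~\ref{L:dyn}~(i). Lemma~\ref{L:star} gives a projective
simplicial refinement $\Delta'$ of $\Sigma$ with $\Delta'(1)=R$ and
$\cT\subseteq\Delta'$. For every ray $\rho$ of $\Delta'$, the image
$\phi(\rho)$ is either a ray of $\Delta'$ or is contained in one of the
invariant cones in $\cT$. By Lemma~\ref{L:crit}, $f$ is 1-stable on
$X(\Delta')$.\qed

\subsection{Proof of Theorem A'}\label{S:Ap}
Now $\phi^2$ has distinct positive eigenvalues. Construct $\Sigma$ and $\cT$
for $\phi^2$ as in Section~\ref{S:A}. Let $\Delta'$ be any refinement of
$\Sigma$ with $X(\Delta')$ smooth and projective, and let $G'\subset M_\Q$ be a
finite spanning set that cuts out the cones of $\Delta'$. A set on which no
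form in $G'$ changes sign lies in a cone of $\Sigma(G')$, and hence in a cone
of the complete fan $\Delta'$.

Apply Lemma~\ref{L:dyn} for $\phi^2$ to the vectors $v_\rho$ and $\phi v_\rho$
with $\rho\in\Delta'(1)$, and to the forms $\xi$ and $\xi\circ\phi$ with
$\xi\in G'$. We obtain $n_0$ such that, for all $n\ge n_0$, the map $\phi^n$
sends each ray of $\Delta'$ into a cone of $\cT$, and each cone of $\cT$ into a
cone of $\Delta'$.

Let $n\ge n_0$ and $\rho\in\Delta'(1)$. Since $\Delta'$ refines $\Sigma$, we
have $\phi^n(\rho)\subseteq\sigma\subseteq\tau$ for some $\sigma\in\Delta'$ and
$\tau\in\cT$. Then $\phi^{nk}(\sigma)$ lies in a cone of $\Delta'$ for every
$k\ge1$, so Lemma~\ref{L:crit} applies to $f^n$.\qed

\section{Examples}\label{S:ex}

\begin{ex}
If the eigenvalues in Theorem~A are integers, then every block has size one,
and $x_1,\dots,x_m$ are coordinates with respect to an eigenbasis. The set $H$
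defines the reflection arrangement of type $B_m$. If $i_1<\dots<i_k$ are the
indices at which $\eta$ is nonzero, then $\tau(\eta)$ is given by
$\eta_{i_1}x_{i_1}\ge\dots\ge\eta_{i_k}x_{i_k}\ge0$ and the vanishing of the
other coordinates.
\end{ex}

\begin{ex}
Let $\phi(x,y,z)=(2x+y,\,x+y,\,z)$ on $\Z^3$. The blocks
$A_1=\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)$ and $A_2=(1)$
are already as in Lemma~\ref{L:basis}. The eigenvalue of $A_2$ lies between
the eigenvalues $(3\pm\sqrt5)/2$ of $A_1$, which does not affect the
construction. The cones $\tau(1,\pm1)$ are generated by $(1,0,0)$, $(0,1,0)$
and $(1,1,\pm1)$. Up to sign, the other nonzero cones $\tau(\eta)$ are the
common facet of these two and the ray through $(0,0,1)$.

Let $\Delta$ be the fan of $\mathbf P^3$, whose cones are cut out by
$G=\{x,y,z,x-y,x-z,y-z\}$. We cannot take $p=0$, since $x-y$ changes sign on
$\tau(1,\pm1)$. The images of these cones under $\phi$ are generated by
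$(2,1,0)$, $(1,1,0)$ and $(3,2,\pm1)$, and no form in $G$ changes sign on them.
So $p=1$ works.
\end{ex}

\begin{thebibliography}{CLS}

\bibitem[CLS]{CLS}
D.~Cox, J.~Little and H.~Schenck,
\emph{Toric varieties},
Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[DF]{DF}
J.~Diller and C.~Favre,
\emph{Dynamics of bimeromorphic maps of surfaces},
Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem[Fa]{Favre}
C.~Favre,
\emph{Les applications monomiales en deux dimensions},
Michigan Math. J. \textbf{51} (2003), 467--475.

\bibitem[HJ]{HJ}
R.~Horn and C.~Johnson,
\emph{Matrix analysis}, 2nd ed.,
Cambridge Univ. Press, 2013.

\bibitem[JW]{JW}
M.~Jonsson and E.~Wulcan,
\emph{Stabilization of monomial maps},
Michigan Math. J. \textbf{60} (2011), 629--660; arXiv:1001.3938.

\bibitem[L1]{Lin}
J.-L.~Lin,
\emph{Algebraic stability and degree growth of monomial maps},
Math. Z. \textbf{271} (2012), 293--311; see also arXiv:1007.0253.

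\bibitem[L2]{Lin3}
J.-L.~Lin,
\emph{On degree growth and stabilization of three dimensional monomial maps},
arXiv:1204.6258.

\bibitem[LW]{LW}
J.-L.~Lin and E.~Wulcan,
\emph{Stabilization of monomial maps in higher codimension},
Ann. Inst. Fourier \textbf{64} (2014), 2127--2146; arXiv:1206.4925.

\bibitem[O]{Oda}
T.~Oda,
\emph{Convex bodies and algebraic geometry},
Springer, 1988.

\bibitem[PM]{PM}
H.~Perfect and L.~Mirsky,
\emph{Spectral properties of doubly-stochastic matrices},
Monatsh. Math. \textbf{69} (1965), 35--57.

\bibitem[Si]{Sibony}
N.~Sibony,
\emph{Dynamique des applications rationnelles de $\mathbf P^k$},
Panor. Synth\`eses 8, Soc. Math. France, 1999, 97--185.

\bibitem[So]{Soules}
G.~W.~Soules,
\emph{Constructing symmetric nonnegative matrices},
Linear and Multilinear Algebra \textbf{13} (1983), 241--251.

\end{thebibliography}

\end{document}
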